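\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\l{\lambda}
\def\p{\partial}
\def\li{\langle}
\def\ri{\rangle}
\def\ti{\tilde}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\sL{\mathsf{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Virasoro vector fields on tau functions]{Virasoro vector fields on tau functions for all simple Lie algebras}
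\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terng and Uhlenbeck constructed Virasoro vector fields on the scattering data $f$ of a soliton hierarchy, and proved for the $GL(n,\C)$-hierarchy that the induced variations of $\ln\tau_f$ are differential operators in $\ln\tau_f$. We treat every complex simple Lie algebra, with Heisenberg subalgebras of every Kac--Peterson type. For generic $f$ the variations are given by rational differential operators of order two. The action on $\tau_f$ is linear exactly in the simply laced case. The genericity assumption cannot be removed: for the $G$-hierarchy of every non-simply laced $G$, we construct scattering data with equal tau functions and different Virasoro variations. We also prove that a generic solution of the $G$-hierarchy is determined by its tau function up to constant conjugation, and that the invariants of all solutions are determined exactly when $G$ is $SL(2,\C)$ or $SL(3,\C)$.
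\end{abstract}

\maketitle

\section{Introduction}

A tau function replaces a Lie algebra valued solution of a soliton hierarchy by one scalar function. This paper is about how much is lost in that step. We consider two questions raised by Terng and Uhlenbeck \cite{TU1}: whether the Virasoro symmetries can be written in terms of the tau function alone, and whether the solution can be recovered from it.

Let $L_\pm$ be the standard splitting of the loop group of a complex simple Lie group $G$, and let $J_j$ be commuting elements of $\cL_+$. For $f\in L_-$, the factorization
\begin{equation}\label{fact}
V(t)f^{-1}=M(t)^{-1}E(t),\qquad V(t)=\exp\Big(\sum t_jJ_j\Big),
\end{equation}
with $M\in L_-$ and $E\in L_+$, produces a solution $u_f$ of the hierarchy and Wilson's tau function $\tau_f$ \cite{Wil}. Given an element $\Xi$ of the Lie algebra $\cG$ of $G$, the vector fields
\begin{equation}\label{vir}
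\d_\ell f=-\big(\l^\ell(\l f_\l+f\Xi)f^{-1}\big)_-f,\qquad \ell\geq-1,
\end{equation}
define an action of the positive half of the Virasoro algebra on $L_-$ \cite[Theorem 5.2]{TU1}. For the $GL(n,\C)$-hierarchy, $\d_\ell\ln\tau_f$ is a second order differential operator applied to $\ln\tau_f$ \cite[Theorem 7.6]{TU1}, and the $n\times n$ KdV hierarchy is treated in \cite{TU2}. Whether such operators exist in general is left open in \cite[Section 5]{TU1}.

Two other cases are known. When $\cG$ is simply laced, vertex operator constructions give linear operators on $\tau_f$; see Hollowood, Miramontes and S\'anchez Guill\'en \cite{HMS} and Safronov \cite{Saf}. When the $J_j$ span the positive part of the principal Heisenberg subalgebra, Wu \cite{Wu} obtained, for every $\cG$, a linear operator plus a correction that is a differential polynomial in $\ln\tau_f$ (see also \cite{LWZ}). In that case the unknown functions of the hierarchy can be traded for second partials of $\ln\tau_f$. Neither result covers the $G$-hierarchy (the $n$-wave hierarchy) of type $B$, $C$, $F$ or $G$.

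We allow any simple $\cG$, and Heisenberg subalgebras attached to any element of the Weyl group. Let $\nu\in\{1,2,3\}$ be the ratio of the squared root lengths. Our main formula (Theorems \ref{formula} and \ref{rational}) says that for generic $f$
$$\d_\ell\tau_f=\sL_\ell\tau_f+(\cO_\ell-c_\ell(f))\tau_f,\qquad
\sum_\ell\cO_\ell\l^{-\ell}=\frac{\nu}{8}\Big(4S-\sum_{a,b}\Gamma^{ab}N_aN_b\Big).$$
Here $\sL_\ell$ is the usual second order linear operator and $c_\ell(f)$ is a constant. The series $S$ and $N_a$ are explicit combinations of second and third partials of $\ln\tau_f$, and $(\Gamma^{ab})$ is the inverse of a matrix of size $\dim\cG$ built from second partials. With a second denominator in place of this one, the third partials can be eliminated. So the question in \cite{TU1} has a positive answer for generic $f$, with operators of order two.

Two further results show that this answer is sharp. First, if $\cG$ is not simply laced and $\ell\geq2$, then in none of these hierarchies is $\d_\ell\tau_f$ given by a linear operator (Theorem \ref{nonlinear}). In the principal case non-linearity was conjectured in \cite{Wu}. It was proved for type $C$ in \cite{CW}, and in the sense of \cite{LWaZ} it follows for all types from the criterion proved there and the central invariants computed in \cite{DLZ}. Second, for the $G$-hierarchy the denominators cannot be avoided by any kind of formula. For $\ell\geq2$, the variation $\d_\ell\tau_f$ is determined by $\tau_f$ for all $f$ if and only if $\cG$ is simply laced (Theorem \ref{descend}). In the other types the Virasoro action does not descend to the set of tau functions.

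As for recovering $u_f$, it is classical that this can be done from a family of tau functions \cite{Wil,HM}. For a single tau function, Terng and Uhlenbeck found that constant conjugations are an obstruction. They recovered the products $u_{ij}u_{ji}$ for $GL(n,\C)$, and derived linear ordinary differential equations for $u_f$ in the vector AKNS case. We show that for generic $f$ constant automorphisms are the only obstruction (Theorem \ref{recover}). For special $f$ there are others, already for $SL(4,\C)$ (Theorem \ref{small}).

Section \ref{sec2} describes the hierarchies and proves a genericity lemma. In section \ref{sec3} we recover solutions from tau functions. The formulas for the Virasoro vector fields are derived in section \ref{sec4}, and their non-linearity is proved in section \ref{sec5}. The last section deals with non-generic scattering data for the $G$-hierarchy.

\section{Hierarchies constructed from Heisenberg subalgebras}\label{sec2}

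In this section we fix notation and describe the vacuum sequences that we use. They come from the construction of Kac and Peterson \cite{KP} (cf.\ \cite{GHM}).

Let $G$ be simply connected, with complex simple Lie algebra $\cG$. The invariant form $(\,,)$ is normalized so that long roots satisfy $(\a,\a)=2$. If there are short roots, they satisfy $(\a,\a)=2/\nu$; otherwise $\nu=1$. Put
$$\cL=\cG((\l^{-1})),\quad \cL_+=\cG[\l],\quad \cL_-=\l^{-1}\cG[[\l^{-1}]],\quad L_-=\exp\cL_-.$$
We write $A[r]$ for the coefficient of $\l^r$ in a series $A$, and set $\dot A=\l A_\l$ and $\li A,B\ri=(A,B)[-1]$. Both $\cL_+$ and $\cL_-$ are isotropic for $\li\,,\ri$.

\begin{defn}
Let $\cA$ be a Cartan subalgebra of $\cG$, and $\Xi\in\cA^\perp$ a semisimple element. The pair $(\cA,\Xi)$ is \emph{admissible} if the eigenvalues of $\ad\Xi$ are rational and lie in $[-1,1]$, the automorphism $\sigma=\exp(2\pi i\ad\Xi)$ preserves $\cA$, and $\Xi$ commutes with the fixed space $\cA^\sigma$.
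\end{defn}

Fix an admissible pair. For rational $d$, let $\cA_d$ be the $e^{-2\pi id}$-eigenspace of $\sigma$ on $\cA$, and set
$$\cH_d=\l^{d}\l^{\ad\Xi}\cA_d\subset\cG[\l,\l^{-1}],\qquad \cH=\bigoplus_d\cH_d.$$
Then $\cH$ is abelian, $\l\cH_d=\cH_{d+1}$, and the derivation $DY=\dot Y-[\Xi,Y]$ acts on $\cH_d$ as multiplication by $d$. Admissibility gives
$$\cH_d\subset\cG[\l]\ \text{ for } d>0,\qquad \cH_d\subset\cG[\l^{-1}]\ \text{ for } d\leq0.$$
The vacuum sequence is a basis $J_j\in\cH_{d_j}$ of $\bigoplus_{d>0}\cH_d$. Define $J^j\in\cH_{-d_j}$ and constants $\eta_{ij},\eta^{ij}$ by
$$(J_i,J^j)[0]=\d_{ij},\qquad (J_i,J_j)=\eta_{ij}\l^{d_i+d_j},\qquad (J^i,J^j)=\eta^{ij}\l^{-d_i-d_j}.$$

\begin{eg}\label{exG}{\bf The $G$-hierarchy.}
Let $\Xi=0$. The vacuum sequence is $\{a_i\l^j\mid j\geq1\}$, where the $a_i$ form a basis of $\cA$ with $a_1$ regular. The solution is $u_f=(Ma_1\l M^{-1})_+-a_1\l$, and $x$ is the flow variable of $a_1\l$. We write $T=\exp\cA$.
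\end{eg}

\begin{eg}\label{exDS}{\bf The Drinfeld--Sokolov hierarchy} \cite{DS}.
Let $e_1,\dots,e_r$ be simple root vectors, $e_0$ a lowest root vector, $\rho^\vee$ half the sum of the positive coroots, and $h$ the Coxeter number. Take $\Xi=-\rho^\vee/h$, and let $\cA$ be the centralizer of $e_0+\dots+e_r$. By \cite{Ko1}, $\cA$ is a Cartan subalgebra on which $\sigma$ has eigenvalues $e^{2\pi im_k/h}$, where the $m_k$ are the exponents of $\cG$. So the pair is admissible, and $\l e_0+e_1+\dots+e_r\in\cH_{1/h}$.
\end{eg}

\begin{eg}{\bf An arbitrary Weyl group element.}
Every element $w$ of the Weyl group of $\cA$ is $\sigma|_\cA$ for some admissible pair. A lift of $w$ of finite order lies in the connected group $Z_G(\cA^w)$. So it equals $\exp(2\pi i\Xi')$ for a rational element $\Xi'$ of a Cartan subalgebra $\cA'\supset\cA^w$. Modify $\Xi'$ by the coroot lattice of $\cA'$ and by real elements of $\cA^w$, and let $\Xi$ be a shortest vector obtained in this way. It is rational and orthogonal to $\cA^w$, and it still gives a lift of $w$. Being fixed by $\sigma$, it is orthogonal to all of $\cA$. Since subtracting a coroot does not shorten $\Xi$, every root of $\cA'$ is at most $1$ on $\Xi$.
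\end{eg}

For $J\in\cH$ put $Q_J=MJM^{-1}$. Define $\p_J$, linearly in $J$, by $\p_{J_j}=\p_j=\p/\p t_j$ and $\p_J=0$ for $J\in\cH_d$ with $d\leq0$. We write $\cX=\ln\tau_f$ and denote its derivatives by subscripts. By \eqref{fact} and \cite[Theorem 4.3]{TU1}, for all $J\in\cH$ we have
\begin{align}
(\p_JM)M^{-1}&=-(Q_J)_-, & M(0)&=f,\label{flow}\\
\cX_J&=\li J,M^{-1}M_\l\ri, & \cX(0)&=0.\label{first}
\end{align}
In degrees $d\leq0$ both sides of these equations vanish. In particular
\begin{equation}\label{lax}
\p_KQ_J=[(Q_K)_+,Q_J]\qquad\text{for $K$ of positive degree.}
\end{equation}

We regard $M$ and $\tau_f$ as formal power series in $t$, determined by \eqref{flow} and \eqref{first}. A \emph{polynomial function} on $L_-$ is a polynomial in finitely many coefficients of $\log f$. A property holds for \emph{generic} $f$ if it holds off the zero set of a non-zero polynomial function. Each partial derivative of $\cX$ of positive order is a polynomial function evaluated at $M(t)$. Since convergent loops realize all finite jets, nothing below changes if one considers only convergent $f$.

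Let $L_-^m=\exp(\l^{-m}\cL_-)$, a normal subgroup of $L_-$.

\begin{lem}\label{generic}
Let $W$ be a finite dimensional $\cG$-module without trivial summands. Suppose that $v_1,\dots,v_r$ generate $W((\l^{-1}))$ under $\cG$ and multiplication by $\C((\l^{-1}))$.
\begin{enumerate}
\item Let $Y\in W^*[\l]$. If $Y(fv_i)\in\C[\l]$ for all $i$ and all $f$ in a coset $f_0L_-^m$, then $Y=0$.
\item For generic $f$, the coefficients of the negative powers of $\l$ in $fv_1,\dots,fv_r$ span $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f=f_0\exp(s_1A_1\l^{-p})\cdots\exp(s_kA_k\l^{-p})$ with $A_j\in\cG$, $k\geq1$ and $p>m$. Differentiating once in each $s_j$ at $s=0$ shows that $\l^{-kp}Y(f_0A_1\cdots A_kv_i)$ has no negative powers of $\l$. As $p$ is arbitrarily large, $Y(f_0A_1\cdots A_kv_i)=0$. Since $\cG W=W$, the vectors $A_1\cdots A_kv_i$ with $k\geq1$ span $W((\l^{-1}))$ over $\C((\l^{-1}))$. This proves (1).

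Choose $f_0$ for which the span $W_0$ in (2) has maximal dimension. Finitely many coefficients span $W_0$, and these are constant on $f_0L_-^m$ for large $m$. By maximality the span equals $W_0$ on the whole coset. By (1), no non-zero $Y\in W^*$ vanishes on $W_0$. Hence $W_0=W$, and some determinant of coefficients is a non-zero polynomial function.
\end{proof}

Since $\cG$ is simple, the lemma applies to $W=\cG$ and any one non-zero $v_1$.

\section{Recovering solutions from tau functions}\label{sec3}

We show that the second and third partials of $\ln\tau_f$ give the inner products and the brackets of the coefficients of the $Q_J$. When these coefficients span $\cG$, this determines them up to an automorphism.

Put $q(J)=Q_J[0]$, so that $Q_J[k]=q(\l^{-k}J)$. For $I,J,K\in\cH$ define
\begin{gather*}
\Omega(J,K)=\li\p_\l(Q_J)_+,Q_K\ri=\sum_{k>0}k\,(Q_J[k],Q_K[-k]),\\
\Gamma(J,K)=(q(J),q(K)),\qquad \Phi(I,J,K)=([q(I),q(J)],q(K)).
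\end{gather*}
The next proposition is a coefficientwise form of the two- and three-point formulas familiar from \cite{BEM,BDY,Dub}. For $J$ and $K$ of positive degree, \eqref{omega} is \cite[Theorem 4.4]{TU1}.

\begin{prop}\label{gram}
For $J\in\cH_d$ and $I,K\in\cH$ we have
\begin{align}
\Omega(J,K)&=\cX_{JK}+\max(d,0)\,(J,K)[0],\label{omega}\\
\Gamma(J,K)&=\Omega(\l J,\l^{-1}K)-2\Omega(J,K)+\Omega(\l^{-1}J,\l K),\label{gamma}\\
\Phi(I,J,K)&=\frac{(x_1-x_2)(x_1-x_3)(x_2-x_3)}{x_1x_2x_3}\,\cX_{IJK},\label{phi}
\end{align}
where $x_i$ acts on trilinear forms by multiplying the $i$-th argument by $\l$.
\end{prop}

\begin{proof}
For any variation $\d M$ we have $\d(M^{-1}M_\l)=M^{-1}(\d M\,M^{-1})_\l M$. So by \eqref{first} and integration by parts,
\begin{equation}\label{var}
\d\cX_J=-\li\p_\l(Q_J)_+,\d M\,M^{-1}\ri.
\end{equation}
With \eqref{flow}, this gives \eqref{omega} when $J$ and $K$ have positive degree. If $d\leq0$, both sides of \eqref{omega} vanish. If $d>0$ and $K$ has degree $\leq0$, then $Q_K$ has no positive powers of $\l$. Using $[J,K]=0$ twice, we get
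$$\Omega(J,K)=\li\p_\l Q_J,Q_K\ri=\li J_\l,K\ri=(DJ,K)[0].$$
This proves \eqref{omega}. Formula \eqref{gamma} follows from
\begin{equation}\label{diff}
\max(k+1,0)-2\max(k,0)+\max(k-1,0)=\d_{k0},\qquad k\in\Z.
\end{equation}

Put $R(I,J)=[(Q_I)_+,Q_J][0]$. Then
$$\p_I\Gamma(J,K)=(R(I,J),q(K))+(q(J),R(I,K)).$$
For $I$ of positive degree this follows from \eqref{lax}. For $I$ of degree $\leq0$ both sides vanish, because $(Q_I)_+$ is constant in $\l$ and the form is invariant. Since $(Q_I)_+-\l(\l^{-1}Q_I)_+=q(I)$, we have
$$R(I,J)-R(\l^{-1}I,\l J)=[q(I),q(J)].$$
Thus $1-x_2/x_1$ sends the first term of $\p_I\Gamma(J,K)$ to $\Phi$, and $1-x_3/x_1$ sends the second to $-\Phi$. Applying both operators and using \eqref{omega} and \eqref{gamma}, we get
$$\Big(1-\frac{x_2}{x_1}\Big)\Big(1-\frac{x_3}{x_1}\Big)\frac{(x_2-x_3)^2}{x_2x_3}\,\cX_{IJK}=\frac{x_2-x_3}{x_1}\,\Phi(I,J,K).$$
So $x_2-x_3$ annihilates the difference $F$ of the two sides of \eqref{phi}. Hence $F(I,J,K)=F(I,\l^{-k}J,\l^kK)$, which is zero for large $k$.
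\end{proof}

Let $\cJ\subset\cH$ be a non-zero graded subspace with $\l\cJ=\cJ$. We call $f$ \emph{$\cJ$-nondegenerate} if $q(\cJ)=\cG$ at $t=0$, and \emph{nondegenerate} if this holds for $\cJ=\cH$. The condition says that $\Gamma|_\cJ$ has rank $\dim\cG$ at $t=0$, so it can be read off from $\tau_f$.

\begin{thm}\label{recover}
A generic $f\in L_-$ is $\cJ$-nondegenerate. Let $f$ be $\cJ$-nondegenerate and let $\ti f\in L_-$ be arbitrary. Suppose that the second and third partials of $\ln\tau_f$ and $\ln\tau_{\ti f}$ in the directions of $\cJ$ agree at $t=0$. Then there is an automorphism $\varphi$ of $\cG$ such that
$$\ti MJ\ti M^{-1}=\varphi(MJM^{-1}),\qquad J\in\cJ,$$
along all the flows generated by $\cJ$.
\end{thm}

\begin{proof}
The first statement is Lemma \ref{generic}(2). By Proposition \ref{gram}, the maps $q,\ti q:\cJ\to\cG$ at $t=0$ have the same $\Gamma$ and $\Phi$. Since $\Gamma$ has rank $\dim\cG$, both maps are onto, and both have the radical of $\Gamma$ as kernel. So $\ti q=\varphi q$ for an isometry $\varphi$ of $\cG$. This isometry preserves $([\,\cdot\,,\cdot\,],\cdot\,)$, hence is an automorphism. This proves the identity at $t=0$. It persists because the equations \eqref{lax} with $J,K\in\cJ$ form a closed system that is invariant under $\varphi$.
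\end{proof}

\begin{cor}\label{torelli}
For the $G$-hierarchy and nondegenerate $f$, we have $\tau_{\ti f}=\tau_f$ if and only if $\ti f=kfk^{-1}$ for some $k\in T$. In that case $u_{\ti f}=ku_fk^{-1}$.
\end{cor}

\begin{proof}
Conjugating $f$ by $k$ conjugates $M$ and $u_f$, and does not change \eqref{first}. Conversely, let $\tau_{\ti f}=\tau_f$. Since $q(a)=\ti q(a)=a$ for $a\in\cA$, the automorphism $\varphi$ fixes $\cA$ pointwise, and so equals $\Ad k$ with $k\in T$. Then $\ti f^{-1}kfk^{-1}$ centralizes $\cA$, so it is $\exp K$ with $K\in\l^{-1}\cA[[\l^{-1}]]$. By \eqref{first}, $\li J_j,K_\l\ri=0$ for all $j$. Hence $K=0$.
\end{proof}

\begin{eg}
Take $\Xi=0$ and $\cJ=\C[\l,\l^{-1}]a$, where $a\in\cA$ is non-zero but need not be regular. The flows are those of the vacuum sequence $\{a\l^j\}$, and the vector AKNS hierarchy is a special case. For generic $f$, Theorem \ref{recover} determines $(Ma\l M^{-1})_+-a\l$ up to a constant automorphism fixing $a$. This sharpens \cite[Theorem 6.4]{TU1}.
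\end{eg}

\section{Virasoro vector fields as differential operators}\label{sec4}

We first write $\d_\ell\tau_f$ as a linear operator plus a sum over the short roots. Then we express that sum in terms of $\ln\tau_f$.

Set $P=M^{-1}\dot M+\Xi$, and decompose it with respect to the roots of $\cA$:
$$\l^{-\ad\Xi}P=P_0+\sum_\a P_\a.$$
Here $P_0$ and $P_\a$ are series in fractional powers of $\l$ with values in $\cA$ and $\cG_\a$. Define
\begin{equation}\label{SO}
\begin{split}
S&=\frac12\sum_\a(\a,\a)(P_\a,P_{-\a}),\\
\cO&=\frac12\Big(1-\frac1\nu\Big)\sum_{\a\ {\rm short}}(P_\a,P_{-\a}),\qquad \cO_\ell=\cO[-\ell].
\end{split}
\end{equation}
Each $\cO_\ell$ is a polynomial function on $L_-$ evaluated at $M(t)$, and
\begin{equation}\label{PP}
(P,P)=(P_0,P_0)+S+2\cO.
\end{equation}

The automorphism $U=\Ad(M)\l^{\ad\Xi}$ satisfies $\dot U=U\ad(\l^{-\ad\Xi}P)$. Let $h_i$ be an orthonormal basis of $\cA$ and $v_i=Uh_i$. Then $\dot v_i=-\sum_\a\a(h_i)UP_\a$. Hence
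\begin{equation}\label{SN}
S=-\frac12\sum_i(\dot v_i,\dot v_i),\qquad N:=\sum_i[\dot v_i,v_i]=\sum_\a(\a,\a)\,UP_\a.
\end{equation}
Let $e^{-2\pi i\epsilon_k}$, with $0\leq\epsilon_k<1$, be the eigenvalues of $\sigma$ on $\cA$, counted with multiplicity.

\begin{lem}\label{trace}
We have $\l^{\ad\Xi}P_0=\sum_j\cX_jJ^j$, and
\begin{align}
S&=\frac12\sum_k\epsilon_k(1-\epsilon_k)+\sum_{i,j}\eta^{ij}\cX_{ij}\l^{-d_i-d_j},\label{S}\\
(q(K),N)&=\l^{-1}\p_{\l K}S-2\p_KS+\l\,\p_{\l^{-1}K}S,\qquad K\in\cH.\label{N}
\end{align}
\end{lem}

\begin{proof}
Since $\Xi\perp\cA$, we have $(J,\Xi)=0$ for $J\in\cH$. So $(J,P)[0]=\cX_J$ by \eqref{first}, which is the first claim.

Let $a\in\cA_\epsilon$ and $a^*\in\cA_{-\epsilon}$, with $(a,a^*)=1$ and $0\leq\epsilon<1$. Put $v=Ua$ and $v^*=Ua^*$. Fix $\ell\in\Z$, and let
$$g(r)=(v[r],v^*[-\ell-r]),\qquad r\in\Z-\epsilon.$$
This function has finite support. From $(v,v^*)=1$ and $(\dot v,v^*)=0$ we get
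$$\sum g(r)=\d_{\ell0},\qquad\sum rg(r)=0,\qquad\sum r^2g(r)=-(\dot v,\dot v^*)[-\ell].$$
For $d\in\Z+\epsilon$, apply \eqref{omega} to $J(d)=\l^d\l^{\ad\Xi}a$ and $K(d)=\l^{\ell-d}\l^{\ad\Xi}a^*$. It gives
$$\sum_r\max(r+d,0)\,g(r)=\cX_{J(d)K(d)}+\d_{\ell0}\max(d,0).$$
Sum over all $d\leq m$, where $m\in\Z+\epsilon$ is large:
$$\frac12\sum_r(r+m)(r+m+1)g(r)=\sum_{0<d<\ell}\cX_{J(d)K(d)}+\frac{\d_{\ell0}}2(m^2+m+\epsilon-\epsilon^2).$$
The terms containing $m$ cancel, and we are left with
$$-\frac12(\dot v,\dot v^*)[-\ell]=\sum_{0<d<\ell}\cX_{J(d)K(d)}+\frac{\d_{\ell0}}2\epsilon(1-\epsilon).$$
Now let $a$ run through an eigenbasis of $\cA$ and $a^*$ through the dual basis. By \eqref{SN}, the sum is \eqref{S}.

For $K$ of positive degree put $A=(Q_K)_+$. By \eqref{lax}, $\p_Kv_i=[A,v_i]$, so $\p_K\dot v_i=[\dot A,v_i]+[A,\dot v_i]$. Then \eqref{SN} gives $\p_KS=(\dot A,N)$. The last equation also holds for $K$ of degree $\leq0$, where both sides vanish. Formula \eqref{N} follows from it and \eqref{diff}.
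\end{proof}

Define linear operators
$$\sL_\ell=\sum_jd_jt_j\,\p_{\l^\ell J_j}+\frac12\sum_{d_i+d_j=\ell}\eta^{ij}\p_i\p_j+\frac12\sum_{d_i+d_j=-\ell}\eta_{ij}d_id_jt_it_j.$$

\begin{thm}\label{formula}
For every admissible pair, every $f\in L_-$ and every $\ell\geq-1$, the variation of $\tau_f$ along \eqref{vir} is
\begin{equation}\label{main}
\d_\ell\tau_f=\sL_\ell\tau_f+(\cO_\ell-c_\ell(f))\,\tau_f,
\end{equation}
where $c_\ell(f)$ is the constant that makes the right hand side vanish at $t=0$.
\end{thm}

\begin{proof}
Let $\Psi=MV=Ef$ and $B=\dot\Psi\Psi^{-1}+\Psi\Xi\Psi^{-1}$. Put $\theta=\sum t_jJ_j$. Since $D\theta=\sum d_jt_jJ_j$ commutes with $\theta$, we have $\dot VV^{-1}+V\Xi V^{-1}=\Xi+D\theta$. The two expressions for $\Psi$ therefore give
$$B=M(P+D\theta)M^{-1}=\dot EE^{-1}+E(\dot f+f\Xi)f^{-1}E^{-1}.$$
Vary $M=EfV^{-1}$ and project to $\cL_-$. As $\l^\ell\dot EE^{-1}\in\cL_+$, we obtain
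$$\d_\ell M\,M^{-1}=(E\,\d_\ell f\,f^{-1}E^{-1})_-=-(\l^\ell B)_-.$$
Put $A=(Q_{J_j})_+$. By \eqref{var}, $\d_\ell\cX_j=(\dot A,B)[-\ell]$. On the other hand $\p_j\Psi=A\Psi$, so $\p_jB=\dot A+[A,B]$ and $(\dot A,B)=\frac12\p_j(B,B)$. Thus $\d_\ell\cX$ and $\frac12(B,B)[-\ell]$ differ by a constant.

By \eqref{PP} and Lemma \ref{trace},
$$\frac12(B,B)=\frac12(D\theta,D\theta)+\sum_j\cX_j(D\theta,J^j)+\frac12\sum_{i,j}\eta^{ij}\cX_i\cX_j\l^{-d_i-d_j}+\frac12S+\cO.$$
By \eqref{S}, the coefficient of $\l^{-\ell}$ is $\tau_f^{-1}\sL_\ell\tau_f+\cO_\ell$ up to a constant. Finally $\d_\ell\cX(0)=0$, because $\cX(0)=0$ for every $f$.
\end{proof}

If $\cG$ is simply laced, then $\cO=0$ and we get the known linear action. For the $SL(n,\C)$-hierarchy this is the traceless form of \cite[Theorem 7.6]{TU1}; the products $\cX_i\cX_j$ carry the factor $\frac12$, as they do in the proof given there. In general \eqref{PP} mirrors the splitting of the Sugawara field into a Heisenberg part and a coset part \cite{GKO}. The next theorem computes the second part from $\tau_f$.

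\begin{thm}\label{rational}
Let $(\cA,\Xi)$ be any admissible pair.
\begin{enumerate}
\item Let $f$ be nondegenerate. Choose $K_a\in\cH$, $1\leq a\leq\dim\cG$, such that the matrix $(\Gamma(K_a,K_b))$ given by \eqref{omega} and \eqref{gamma} is invertible at $t=0$. Let $(\Gamma^{ab})$ be its inverse, and $N_a$ the right hand side of \eqref{N} for $K=K_a$. Then
\begin{equation}\label{O3}
\cO=\frac\nu8\Big(4S-\sum_{a,b}\Gamma^{ab}N_aN_b\Big).
\end{equation}
One choice of the $K_a$ serves for generic $f$.
\item For each $\ell$ there is a rational function of finitely many second partials of $\ln\tau_f$, independent of $f$, that equals $\cO_\ell$ for generic $f$.
\end{enumerate}
In particular, for generic $f$ and up to the constant $c_\ell(f)$, the variation $\d_\ell\ln\tau_f$ is given by a rational differential operator of order at most two in $\ln\tau_f$.
\end{thm}

\begin{proof}
Let $\Sigma_1$ and $\Sigma_2$ be the sums of $(P_\a,P_{-\a})$ over the long and the short roots. By \eqref{SO} and \eqref{SN},
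$$S=\Sigma_1+\nu^{-1}\Sigma_2,\qquad(N,N)=4\Sigma_1+4\nu^{-2}\Sigma_2.$$
Eliminating $\Sigma_1$, we get
\begin{equation}\label{ON}
\cO=\frac\nu8\big(4S-(N,N)\big).
\end{equation}
In (1), the $q(K_a)$ form a basis of $\cG$ with Gram matrix $(\Gamma(K_a,K_b))$, and $N_a=(q(K_a),N)$. So $(N,N)=\sum\Gamma^{ab}N_aN_b$, which gives \eqref{O3}. The last assertion of (1) follows from Lemma \ref{generic}(2).

For (2), give $\wedge^2\cG$ the form $(x\wedge y,x'\wedge y')=(x,x')(y,y')-(x,y')(y,x')$. Let $\mu:\wedge^2\cG\to\cG$ be the bracket and $\cK$ its kernel. The Killing form is $2h^\vee(\,,)$, where $h^\vee$ is the dual Coxeter number, so $\mu\mu^*=-h^\vee$. Hence $\wedge^2\cG=\cK\oplus\mu^*\cG$ is an orthogonal decomposition. Put $\omega=\sum\dot v_i\wedge v_i$, and let $\omega_\cK$ be its component in $\cK$. Since $\mu\omega=N$ and $(\omega,\omega)=-2S$, we have
\begin{equation}\label{NK}
(N,N)=h^\vee\big(2S+(\omega_\cK,\omega_\cK)\big).
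\end{equation}

We use two classical facts. The space $\cK$ is spanned by the $x\wedge y$ with $[x,y]=0$ \cite{Ko2}, and the pairs lying in a common Cartan subalgebra are dense among commuting pairs \cite{Ri}. So $\wedge^2\cA$ generates the $\cG$-module $\cK$. This module has no trivial summand, since $\cG$ has no invariant skew form. After a root of $\l$ is adjoined, $\l^{\ad\Xi}$ carries the span of $\cA$ to that of $\cH$. Therefore Lemma \ref{generic} applies to $W=\cK$ and the vectors $J\wedge K$, with $J,K$ in a $\C[\l,\l^{-1}]$-basis of $\cH$.

Thus certain fixed coefficients $y_a$ of the series $Q_J\wedge Q_K$ form a basis of $\cK$ for generic $f$. If $(Y^{ab})$ is the inverse of their Gram matrix, then
$$(\omega_\cK,\omega_\cK)=\sum Y^{ab}(\omega,y_a)(\omega,y_b).$$
Each $y_a$, and each coefficient of $\omega$, is a fixed finite linear combination of terms $q(J)\wedge q(K)$. So all the inner products involved are quadratic polynomials in values of $\Gamma$. Now (2) follows from Proposition \ref{gram}, \eqref{S}, \eqref{ON} and \eqref{NK}.
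\end{proof}

\section{Non-linearity of the Virasoro actions}\label{sec5}

In this section we show that the term $\cO_\ell$ cannot be absorbed into a linear operator.

Call a linear map $\cD$ on formal power series in $t$ \emph{continuous} if each Taylor coefficient of $\cD F$ depends on only finitely many Taylor coefficients of $F$. Linear differential operators are continuous, including the $\sL_\ell$. Since $P=\Xi+O(\l^{-1})$, Lemma \ref{trace} and \eqref{PP} show that $\cO_{-1}=0$ and that $\cO_0$ is the constant
$$\kappa=\frac12(\Xi,\Xi)-\frac14\sum_k\epsilon_k(1-\epsilon_k).$$
So $\d_{-1}$ and $\d_0$ always act linearly, up to normalization.

\begin{thm}\label{nonlinear}
Suppose $\cG$ is not simply laced, and let $(\cA,\Xi)$ be any admissible pair. Let $\ell\geq2$, or let $\ell=1$ and $\kappa\neq0$. Then $\cO_\ell$ is a non-constant function on $L_-$, and there is no continuous linear map $\cD$ such that $\d_\ell\tau_f-\cD\tau_f\in\C\,\tau_f$ for all $f\in L_-$.
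\end{thm}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\cG$ onto the sum of the short root spaces. Then
$$\cO=\tfrac12(1-\nu^{-1})\,(\Pi\l^{-\ad\Xi}P,\l^{-\ad\Xi}P).$$
At $f=1$ we have $P=\Xi$, so $\cO$ does not depend on $\l$ and equals $\kappa$. The map $f\mapsto f^{-1}\dot f$ is a bijection from $L_-$ to $\cL_-$, so $P-\Xi\in\cL_-$ may be chosen freely. The choice $P=(1+s/\l)\Xi$ gives $\cO_1=2s\kappa$. For $\ell\geq2$ choose $P=\Xi+sY\l^{-1}+s'Y\l^{1-\ell}$. Since $\l^{-\ad\Xi}$ is an isometry, the sum of $\p_s\p_{s'}\cO$ over $Y$ in an orthonormal basis of $\cG$ is $(1-\nu^{-1})\l^{-\ell}\tr\Pi\neq0$. In both cases $\cO_\ell$ is not constant.

Suppose that $\cD$ exists, and put $\cD'=\cD-\sL_\ell$. By \eqref{main} there are constants $c(f)$ with
\begin{equation}\label{Dp}
\cD'\tau_f=\big(\cO_\ell(M(t))-c(f)\big)\tau_f.
\end{equation}

We first test \eqref{Dp} on stationary solutions. For a finitely supported sequence $b=(b_j)$, let
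$$K=-\sum b_jJ^j/d_j\in\cG[\l^{-1}],\qquad k=\exp K,\qquad f_b=k(\infty)^{-1}k.$$
Then $f_bJ_jf_b^{-1}\in\cL_+$, so $M(t)=f_b$. We have $P=k^{-1}\Xi k+DK$ and $DK=\sum b_jJ^j$. Compared with $f=1$, the components $P_\a$ and $P_{-\a}$ are multiplied by mutually inverse scalar series. Hence $\cO_\ell(f_b)=0$, and $\tau_{f_b}=\exp\sum b_jt_j$ by Lemma \ref{trace}.

By continuity, $(\cD'F)(0)=(\pi(\p)F)(0)$ for some polynomial $\pi$. By \eqref{Dp}, $\tau_{f_b}$ is an eigenfunction of $\cD'$, and the eigenvalue must be $\pi(b)$. Each Taylor coefficient of $(\cD'-\pi(\p))F$ thus has the form $(\pi'(\p)F)(0)$ for a polynomial $\pi'$ that vanishes at every $b$. So $\cD'=\pi(\p)$.

Now $\tau_f^{-1}\pi(\p)\tau_f$ is a polynomial function of $M(t)$. By \eqref{Dp}, the polynomial function
$$H(f)=\cO_\ell(f)-(\pi(\p)\tau_f)(0)$$
is therefore constant along all the flows. It factors through $L_-/L_-^m$ for some $m$. Write $dH(Af)=\li Y_f,A\ri$ for $A\in\cL_-$, where $Y_f\in\cG[\l]$ depends only on the coset $fL_-^m$. Invariance under the flows of $\l^pJ_1$ says that $\li Y_f,\l^pfJ_1f^{-1}\ri=0$ for all $p\geq0$. That is, $(Y_f,fJ_1f^{-1})\in\C[\l]$. By Lemma \ref{generic}(1), $Y_f=0$, so $H$ is constant. Since $H(f_b)=-\pi(b)$, the polynomial $\pi$ is constant. Then $\cO_\ell$ is constant, a contradiction.
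\end{proof}

\begin{eg}
In Example \ref{exDS} we have $4h^2\kappa=2(\rho^\vee,\rho^\vee)-\sum m_k(h-m_k)$. The values are
$$\begin{array}{c|cccc}
 & B_n & C_n & F_4 & G_2\\ \hline
(\rho^\vee,\rho^\vee) & n(n+1)(2n+1)/6 & n(4n^2-1)/6 & 78 & 14\\
\sum m_k(h-m_k) & n(2n^2+1)/3 & n(2n^2+1)/3 & 92 & 10\\
\kappa & 1/16 & (n^2-1)/(24n) & 1/9 & 1/8
\end{array}$$
with $n\geq2$. So Theorem \ref{nonlinear} applies to every $\ell\geq1$, which is the range predicted in \cite{Wu}.
\end{eg}

\section{Tau functions and Virasoro action for the $G$-hierarchy}\label{sec6}

Here we take $\Xi=0$ and study degenerate scattering data. We identify $\cA$ with $\cA^*$, and write $\theta(\l)=\sum t_jJ_j(\l)$, which takes values in $\cA$.

Suppose $\nu>1$. Choose a short root $\a$ and a long root $\b$ with $(\a,\b)=1$. Then $\g=\b-\a$ is a short root, $(\g,\b)=1$, and $(\a,\g)=1-2/\nu$. The following family is obtained by applying a Schlesinger transformation (cf.\ \cite{JM}) to a unipotent solution.

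\begin{prop}\label{family}
Fix distinct points $z_1,z_2$ in the open unit disk. For each $z\neq z_1,z_2$ in the disk there is $f_z\in L_-$, holomorphic for $|\l|\geq1$, such that
\begin{align}
\tau_{f_z}&=\tfrac12\big(e^{\g(\theta(z_1))}+e^{\g(\theta(z_2))}\big),\label{tauz}\\
\cO&=\Big(1-\frac1\nu\Big)\sum_{i=1}^2w_i\Big(\frac\l{\l-z_i}-\frac\l{\l-z}\Big)^2,\qquad w_i=\frac{e^{\g(\theta(z_i))}}{2\tau_{f_z}}.\label{Oz}
\end{align}
\end{prop}

\begin{proof}
Choose root vectors with $[e_\a,e_\g]=e_\b$ and $(e_\b,e_{-\b})=1$. The vectors $\b+\a$ and $\b+\g$ are too long to be roots, so $e_\b$ commutes with $e_\a$ and $e_\g$. Put $y_0=e^{\a(\theta(z))}$ and $y_i=e^{\g(\theta(z_i))}$ for $i=1,2$. Define
\begin{gather*}
a=\frac{y_0}{\l-z},\qquad b=\sum_{i=1}^2\frac{(z_i-z)y_i}{\l-z_i},\qquad c=\sum_{i=1}^2\frac{y_0y_i}{\l-z_i}=\frac{c_1}\l+\frac{c_2}{\l^2}+\cdots,\\
n=\exp(ce_\b)\exp(be_\g)\exp(ae_\a).
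\end{gather*}
Comparing residues gives $ab=c-c_1/(\l-z)$. For any derivative $'$ and any $\cA$-valued $J$ we have
\begin{align}
n'n^{-1}&=a'e_\a+b'e_\g+(c'-a'b)e_\b,\label{n1}\\
nJn^{-1}&=J-\a(J)ae_\a-\g(J)be_\g+(\a(J)ab-\b(J)c)e_\b.\label{n2}
\end{align}

We claim that for $J=J_j$
\begin{equation}\label{poly}
(\p_Jn)n^{-1}+nJn^{-1}\in\cL_+.
\end{equation}
The coefficient of $e_\a$ is the polynomial $A=\a(J(z)-J(\l))\,a$, and that of $e_\g$ is a polynomial for the same reason. The coefficient of $e_\b$ is $\p_Jc-\b(J)c-Ab$. It has at most simple poles at the $z_i$, with residues
$$y_0y_i\big(\a(J(z))+\g(J(z_i))-\b(J(z_i))-\a(J(z)-J(z_i))\big)=0.$$
This proves \eqref{poly}.

In the copy of $SL(2)$ attached to $\b$, let
$$R_0=\begin{pmatrix}\l-c_2/c_1&-c_1\\1/c_1&0\end{pmatrix},\qquad \l^{-\b}=\begin{pmatrix}\l^{-1}&0\\0&\l\end{pmatrix}.$$
Note that $c_1=2$ at $t=0$. Multiplying out shows that $R_0\exp(ce_\b)\l^{-\b}\in L_-$. Also $n\l^{-\b}=\exp(ce_\b)\l^{-\b}\hat n$, where $\hat n=\exp(\l be_\g)\exp(\l ae_\a)$ is regular at $\l=\infty$. Therefore
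$$M=Rnk,\qquad R=\hat n(\infty)^{-1}R_0,\qquad k=\l^{-\b}\exp\big(-\ln(1-z/\l)\,\a\big),$$
lies in $L_-$. The factor $R$ is polynomial in $\l$, and $k$ is $T$-valued and independent of $t$. So \eqref{poly} holds with $M$ in place of $n$, and this is \eqref{flow}. Put $f_z=M(0)$.

Since $R^{-1}R_\l=-e_{-\b}/c_1$, we have
$$M^{-1}M_\l=k^{-1}\xi k-\frac\g\l-\frac\a{\l-z},\qquad \xi=n^{-1}\big(n_\l n^{-1}-e_{-\b}/c_1\big)n.$$
Let $w=c/c_1=\sum w_i/(\l-z_i)$, with $w_i=y_i/(y_1+y_2)$. By \eqref{n2}, the $\cA$-component of $\xi$ is
$$\xi_0=\frac{c\,\b-ab\,\a}{c_1}=w\g+\frac\a{\l-z}.$$
So the $\cA$-component of $M^{-1}M_\l$ is $(w-\l^{-1})\g$. Then \eqref{first} reads $\cX_j=\sum w_i\,\g(J_j(z_i))$, which proves \eqref{tauz}.

By \eqref{n1},
$$(\xi,\xi)=-\frac2{c_1}(c_\l-a_\l b)=-2w_\l-\frac{2w}{\l-z}+\frac2{(\l-z)^2}.$$
By \eqref{PP}, it follows that
$$\frac{S+2\cO}{\l^2}=(\xi,\xi)-(\xi_0,\xi_0)=-2(w_\l+w^2)+2\Big(1-\frac1\nu\Big)\Big(w-\frac1{\l-z}\Big)^2.$$
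From \eqref{S} and \eqref{tauz} we get $S=-\frac2\nu\l^2(w_\l+w^2)$. Subtracting, and using $w_1+w_2=1$, gives \eqref{Oz}.
\end{proof}

For the $G$-hierarchy $P=O(\l^{-1})$, so $\cO_\ell=0$ for $\ell\leq1$. The other values of $\ell$ are covered by the next theorem.

\begin{thm}\label{descend}
For the $G$-hierarchy and any fixed $\ell\geq2$, the following are equivalent.
\begin{enumerate}
\item $\cG$ is simply laced.
\item There is a linear differential operator $\cD$ with $\d_\ell\tau_f-\cD\tau_f\in\C\,\tau_f$ for all $f$.
\item Up to an additive constant, $\d_\ell\ln\tau_f$ is given for all $f$ by one polynomial differential operator in $\ln\tau_f$, with coefficients depending on $t$.
\item If $\tau_f=\tau_{\ti f}$, then $\d_\ell\tau_f=\d_\ell\tau_{\ti f}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{formula}, (1) implies (2) and (3). Each of these implies (4), because the constant is fixed by $\d_\ell\tau_f(0)=0$.

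Suppose $\nu>1$. All the $f_z$ of Proposition \ref{family} have the same tau function. By \eqref{Oz},
$$\cO_\ell(M(t))-\cO_\ell(f_z)=\Big(1-\frac1\nu\Big)\Big(w_1-\frac12\Big)\big(g(z_1)-g(z_2)\big),$$
where $g(s)=\sum_{k=1}^{\ell-1}(s^k-z^k)(s^{\ell-k}-z^{\ell-k})$. The last factor is a polynomial in $z$ with leading term $-2(z_1-z_2)z^{\ell-1}$. The factor $w_1-\frac12$ is non-zero and independent of $z$. By \eqref{main}, $\d_\ell\tau_{f_z}$ depends on $z$, so (4) fails.
\end{proof}

Finally we return to the recovery of $u_f$. Every $f$ with values in a unipotent subgroup normalized by $T$ has $\tau_f=1$, so Corollary \ref{torelli} needs its hypothesis. One may still hope, as suggested in \cite{TU1}, to recover the $T$-invariants of $u_f$.

\begin{thm}\label{small}
For the $G$-hierarchy, $\tau_f$ determines the values of all $T$-invariant polynomials in $u_f$ and its $x$-derivatives, for every $f\in L_-$, if and only if $\cG$ is $sl(2,\C)$ or $sl(3,\C)$.
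\end{thm}

\begin{proof}
Write $M=1+m_1\l^{-1}+m_2\l^{-2}+\cdots$. Then $u_f=[m_1,a_1]$, so we may use the root components of $m_1$ in place of $u_f$.

Suppose $\nu>1$. Since $P=-m_1\l^{-1}+\cdots$, the function $\cO_2$ is a $T$-invariant quadratic polynomial in $u_f$. It depends on $z$ in Proposition \ref{family}.

Suppose $\cG$ is simply laced of rank at least $3$. Then $sl(4,\C)$ is the derived algebra of a Levi subalgebra containing $\cA$. On $SL(4,\C)$-valued loops the center of this Levi subalgebra contributes nothing to \eqref{flow} or \eqref{first}, so we may take $\cG=sl(4,\C)$. Let $f=1+Z/\l$ with $Z^2=0$, and let $\theta_1=\theta[1]$. Substitution into \eqref{flow} and \eqref{first} gives
$$M=1+(1-Z\theta_1)^{-1}Z/\l,\qquad\tau_f=\det(1-Z\theta_1).$$
So $Z$ and its transpose give the same tau function. The matrix
$$Z=\begin{pmatrix}-2&0&1&1\\-1&1&0&1\\-3&1&1&2\\-1&-1&1&0\end{pmatrix}$$
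has square zero. The invariant $Z_{12}Z_{23}Z_{31}$ is $0$ for $Z$ and $-1$ for its transpose.

It remains to treat $sl(n,\C)$ with $n\leq3$. Let $v_{ij}$, $i\neq j$, be the entries of $m_1$. Let $\p_{i,p}$ be the derivative along the traceless part of $e_{ii}\l^p$, so that $\sum_i\p_{i,1}=0$. Equation \eqref{flow} gives $\p_{i,1}m_1=[e_{ii},m_2]+[m_1,e_{ii}]m_1$, and \eqref{omega} gives $\p_{j,1}\p_{i,p}\cX=(Me_{ii}M^{-1})_{jj}[-p-1]$. For distinct $i,j,k$ it follows that
\begin{gather*}
\p_{k,1}v_{ji}=v_{jk}v_{ki},\qquad \p_{j,1}\p_{i,1}\cX=-v_{ij}v_{ji},\\
\p_{j,1}\p_{i,2}\cX=v_{ij}\,\p_{i,1}v_{ji}-v_{ji}\,\p_{i,1}v_{ij}.
\end{gather*}
So $\tau_f$ determines $v_{ij}v_{ji}$, $v_{ij}\p_{i,1}v_{ji}$ and $v_{ij}\p_{j,1}v_{ji}$. As $n\leq3$, it also determines $v_{ij}\p_xv_{ji}$ and $v_{ij}\p_{k,1}v_{ji}=v_{ij}v_{jk}v_{ki}$.

Every invariant monomial is a product of cycles $v_{ij}v_{ji}$ and $v_{ij}v_{jk}v_{ki}$, with some $x$-derivatives placed on the factors. If the undifferentiated cycle is zero, then one of its factors is the zero power series, and the differentiated cycle is zero too. Otherwise $v_{ij}v_{ji}\neq0$ for each of its factors $v_{ij}$; for a $3$-cycle this follows from $\p_{k,1}v_{ji}=v_{jk}v_{ki}$. Then $\tau_f$ determines $(\p_xv_{ij})/v_{ij}$, hence all $(\p_x^pv_{ij})/v_{ij}$, and hence the differentiated cycle.
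\end{proof}

\begin{rem}
For non-simply laced $\cG$, the denominators in Theorem \ref{rational} can be removed in the principal case by \cite{Wu}, and cannot be removed for the $G$-hierarchy by Theorem \ref{descend}. We have not determined for which of the remaining admissible pairs they can be removed.
\end{rem}

\medskip
\noindent{\bf Correction to section \ref{sec2}.} Equation \eqref{flow} is valid only for $J$ of positive degree, and it is used only for such $J$. The words ``for all $J\in\cH$'' before it, and the statement after it that both sides vanish in degrees $d\leq0$, apply to \eqref{first} alone.

\end{document}
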